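\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\tth}{\widetilde{\theta}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\md}{mod}

\begin{document}

\title[Suspension and the complex of rigid objects]
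{The suspension functor and the complex of rigid objects of 2-Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rigid objects of a 2-Calabi--Yau category with a cluster tilting object form a simplicial complex. Its facets are all the cluster tilting objects, including those which cannot be reached by mutation. We prove that the suspension functor acts on the reduced homology of this complex by the scalar $(-1)^n$, where $n$ is the rank of the category. If the exchange matrix is invertible, then the suspension is homotopic to the identity on every finite subcomplex. The quiver of the category may have loops and 2-cycles, and no tameness or reachability is assumed.

It follows that in even rank every rigid object is connected to its suspension. Moreover, homology classes have non-zero local components only at rigid objects which are periodic under the suspension. The proof rests on a convex pairing on the category and on a minimization problem whose solutions are rigid.
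\end{abstract}

\maketitle

\section{Introduction}

\subsection{Unreachable cluster tilting objects}
Let $\cC$ be a Hom-finite 2-Calabi--Yau (2-CY) triangulated category with suspension functor $\Sigma$ and a basic cluster tilting object $T=T_1\oplus\cdots\oplus T_n$. The number $n$ is independent of $T$ and is called the \emph{rank} of $\cC$. Dehy and Keller \cite{DK} attached $g$-vectors to all cluster tilting objects of $\cC$, and J{\o}rgensen and Yakimov \cite{JY} did the same for $c$-vectors. Neither construction uses mutation. This matters: in the infinite rank categories studied in \cite{JY}, the cluster tilting subcategories which are reachable by mutation account for only a small part of the relevant root systems.

Unreachable objects also occur in finite rank, and it is a basic problem to understand how they are placed relative to $T$. The first object to consider is $\Sigma T$, whose $c$-vectors with respect to $T$ are the negatives of the standard basis vectors. A mutation sequence from $T$ to $\Sigma T$ is a \emph{reddening sequence}. For the once-punctured torus there is none \cite[Example 4.3]{Pl}.

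The \emph{reachability conjecture} predicts that, for the cluster category \cite{Am} of a non-degenerate Jacobi-finite quiver with potential which has a reddening sequence, all cluster tilting objects are reachable. It goes back to the case of preprojective algebras \cite{GLS}; see \cite{BFL,Sa} for recent work and for its monoidal counterpart.

These questions concern the following space. The \emph{complex of rigid objects} $\Delta=\Delta(\cC)$ has as vertices the isomorphism classes of indecomposable rigid objects of $\cC$. A finite set of vertices is a simplex when its direct sum is rigid. The functor $\Sigma$ is a simplicial automorphism of $\Delta$.

Previous results on $\Delta$ treat particular families. Connectedness is known for hereditary categories \cite{BMRRT,FG}. For marked surfaces, Fomin, Shapiro and Thurston \cite[\S10]{FST} studied the homotopy type of the tagged arc complex, and Yurikusa \cite{Yu} determined the mutation classes of cluster tilting objects; see also \cite{HL}. These results rely on an Euler form or on a surface model, and a general 2-CY category has neither.

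\subsection{Results on the suspension functor}
Throughout, $k$ is an algebraically closed field of characteristic zero. The category $\cC$ is $k$-linear, Hom-finite, Krull--Schmidt, triangulated and 2-CY, and has a cluster tilting object of rank $n\geq1$. Our main result holds for every such category.

\begin{theorem}\label{t1}
For every $i$, the suspension functor acts on $\Ht_i(\Delta;\Z)$ as multiplication by $(-1)^n$.\end{theorem}

Thus $\Sigma$ acts on homology with the same sign as the antipodal map of $S^{n-1}$, although $\Delta$ is in general an infinite complex which is not even locally finite.

The \emph{exchange matrix} of $T$ is the skew-symmetric matrix whose $(i,j)$ entry is the number of arrows $i\to j$ minus the number of arrows $j\to i$ in the quiver of $\End(T)$. When it is invertible, $n$ is even and we can say more.

\begin{theorem}\label{t2}
Assume that the exchange matrix of $T$ is invertible over $\Q$. Then, for every finite subcomplex $\Delta_0\subseteq\Delta$, the map $\Sigma\colon\Delta_0\to\Delta$ is homotopic to the inclusion.
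\end{theorem}

\subsection{Consequences for reachability}
By a \emph{mutation class} we mean a class of basic cluster tilting objects under the equivalence relation generated by the mutations of \cite{IY}. We write $\lk\sigma$ for the link of a simplex $\sigma$ of $\Delta$, and $|\sigma|$ for its number of vertices.

\begin{theorem}\label{t3}
\hfill
\begin{enumerate}
\item If $n$ is even, then $\Sigma$ preserves each connected component of $\Delta$. If $n$ is odd, then either $\Delta$ is connected, or it has two components and $\Sigma$ interchanges them.
\item If a simplex $\sigma$ has an infinite $\Sigma$-orbit, then the map to local homology
\[
H_i(\Delta;\Z)\longrightarrow\Ht_{i-|\sigma|}(\lk\sigma;\Z)
\]
is zero for all $i\geq1$.
\item Let $n\geq3$. If some vertex of $\Delta$ has an infinite $\Sigma$-orbit and a disconnected link, then $\cC$ has infinitely many mutation classes.
\end{enumerate}
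\end{theorem}

The once-punctured torus has $n=3$ and realizes the second alternative in (1). In even rank, part (1) produces reddening sequences from a hypothesis on the links; see Corollary \ref{credden}.

We do not prove the reachability conjecture. In even rank our results leave open the possibility of several components of $\Delta$, each stable under $\Sigma$. Proposition \ref{psep} gives a numerical condition which such components must satisfy when the exchange matrix is invertible.

\subsection{The method}
We use a pairing $\Lambda$ on the objects of $\cC$, decorated by coefficients. It is subadditive on triangles in its second argument, and it satisfies
\begin{equation}\label{intro-id}
\Lambda(X,Y)+\Lambda(Y,X)=\dim\Ext^1(X,Y),\qquad \Lambda(X,Y)=\Lambda(Y,\Sigma X).
\end{equation}
The pairing is a version of Cao's tropical invariant \cite{Cao}, whose categorical interpretations are studied in \cite{CCJ,CFM}. The identities \eqref{intro-id} are modelled on those of the $\Lambda$-invariant of Kashiwara, Kim, Oh and Park \cite{KKOP}. We prove what we need directly, since we must apply it to objects which are not rigid or not reachable.

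The main step is Theorem \ref{tcontr}: the rigid objects satisfying finitely many inequalities $\Lambda(W,-)<0$ form a space which is empty or weakly contractible. To prove it, we minimize a piecewise linear function of the index. A non-trivial extension between minimizers would lower the minimum, so the minimizers are rigid and compatible with each other. This replaces the resolution of crossings in the surgery arguments for arc complexes \cite{Ha}. A theorem of Fei \cite{Fei} on general presentations \cite{DF} ensures that the minimum is attained by objects.

For a rigid object $X$, the identities \eqref{intro-id} give $\Lambda(X,X)=\Lambda(X,\Sigma X)=0$. So $X$ and $\Sigma X$ both lie on the boundary of the region $\Lambda(X,-)<0$. The homotopy passes through this region.

Section \ref{s2} recalls indices and general presentations. Section \ref{s3} introduces the pairing and Section \ref{s4} proves the contractibility theorem. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s5}, and Theorem \ref{t3} in Section \ref{s6}.

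\section{Indices and general presentations}\label{s2}

\subsection{Indices}
Let $A=\End(T)$ and $F=\Hom(T,-)\colon\cC\to\md A$. The functor $F$ is full and essentially surjective, and each $X\in\cC$ fits into a triangle
\begin{equation}\label{pres}
T^1\to T^0\to X\to\Sigma T^1,\qquad T^0,T^1\in\add T,
\end{equation}
see \cite[\S2.1]{KR}. Let $K\cong\Z^n$ be the split Grothendieck group of $\add T$. The \emph{index} of $X$ is $\ind X=[T^0]-[T^1]\in K$; it is independent of the triangle. The group $N=K_0(\md A)$ is dual to $K$ under
\[
\langle[T_i],[M]\rangle=\dim\Hom_A(FT_i,M).
\]
We write $\hom$ and $\ext^1$ for the dimensions of $\Hom_A$ and $\Ext^1_A$. For $X,Y\in\cC$ we put
\[
h(X,Y)=\hom(FX,FY),\qquad e(X,Y)=\dim\Hom_{\cC}(X,\Sigma Y).
\]
Thus $X$ is rigid if and only if $e(X,X)=0$.

Every basic rigid object is a summand of a basic cluster tilting object \cite[Theorems 2.10 and 4.1]{AIR}. The indices of the indecomposable summands of a basic cluster tilting object form a basis of $K$, see \cite{DK}.

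The next formulae are standard, cf.\ \cite{Pa,AIR}. We include the proof to fix the conventions.

\begin{lemma}\label{lhom}
For $X,Y\in\cC$ and $L\in\md A$:
\begin{enumerate}
\item $\langle\ind X,[L]\rangle=\hom(FX,L)-\hom(L,F\Sigma X)$.
\item $\ext^1(L,F\Sigma X)-\hom(L,F\Sigma X)\leq\langle\ind X,[L]\rangle$.
\item $e(X,Y)=h(X,\Sigma Y)+h(Y,\Sigma X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $F\Sigma T=0$, the triangle \eqref{pres} gives exact sequences
\[
FT^1\to FT^0\to FX\to0,\qquad 0\to F\Sigma X\to F\Sigma^2T^1\to F\Sigma^2T^0.
\]
By the 2-CY property, the modules $F\Sigma^2T^i$ are injective, and the maps
\begin{align*}
\alpha_L&\colon\Hom_A(FT^0,L)\to\Hom_A(FT^1,L),\\
\beta_L&\colon\Hom_A(L,F\Sigma^2T^1)\to\Hom_A(L,F\Sigma^2T^0)
\end{align*}
are dual to each other. Their kernels are $\Hom_A(FX,L)$ and $\Hom_A(L,F\Sigma X)$. This proves (1).

The space $\Ext^1_A(L,F\Sigma X)$ embeds in the cokernel of $\beta_L$, which has dimension $\hom(FX,L)$. So (2) follows from (1).

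Finally, the long exact sequence of \eqref{pres} shows that $\Hom(X,\Sigma Y)$ is an extension of the kernel of $\alpha_{F\Sigma Y}$ by the cokernel of $\alpha_{FY}$. This proves (3).
\end{proof}

\subsection{The exchange map}
We use the following result of Palu \cite[\S\S2--3]{Pa}; see also \cite{Jo}.

\begin{theorem}[Palu]\label{tpalu}
There is a homomorphism $\theta\colon N\to K$ such that every triangle $Y'\to E\to Y''\xrightarrow{u}\Sigma Y'$ satisfies
\[
\ind E=\ind Y'+\ind Y''-\theta[\Image Fu].
\]
In the bases given by the simple modules and the $[T_i]$, the matrix of $\theta$ is, up to an overall sign, the exchange matrix of $T$.
\end{theorem}

Applied to a triangle with $E=0$, this gives
\begin{equation}\label{shift-ind}
\ind X+\ind\Sigma X=\theta[F\Sigma X].
\end{equation}
The skew-symmetry of the exchange matrix says that
\begin{equation}\label{skew}
\langle\theta d,d'\rangle=-\langle\theta d',d\rangle\qquad(d,d'\in N).
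\end{equation}

\subsection{General presentations}
For $M\in\md A$ and $g\in K_\R=K\otimes\R$, set
\[
f_M(g)=\max\{\langle g,[L]\rangle\mid L\subseteq M\text{ a submodule}\}.
\]
This is the maximum of finitely many integral linear forms, and $f_{M\oplus M'}=f_M+f_{M'}$. Our assumption on the characteristic is made only in order to quote the next result, which is \cite[Theorem 3.6]{Fei}.

\begin{theorem}[Fei]\label{tfei}
Let $M\in\md A$ and $g\in K$. There are an integer $\ell\geq1$ and a morphism $T^1\to T^0$ in $\add T$ with $[T^0]-[T^1]=\ell g$, such that the cokernel $C$ of $FT^1\to FT^0$ satisfies $\hom(C,M)=f_M(\ell g)$.
\end{theorem}

\begin{lemma}\label{lgeneral}
\hfill
\begin{enumerate}
\item We have $\hom(FY,M)\geq f_M(\ind Y)$ for all $Y\in\cC$ and $M\in\md A$. Equality holds if $Y$ is rigid.
\item Let $M_1,\dots,M_r\in\md A$ and $g\in K_\Q$. There are an integer $\ell\geq1$ and $Y\in\cC$ with $\ind Y=\ell g$ and $\hom(FY,M_j)=f_{M_j}(\ell g)$ for all $j$.
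\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $L\subseteq M$, Lemma \ref{lhom}(1) gives
\[
\hom(FY,M)\geq\hom(FY,L)\geq\langle\ind Y,[L]\rangle.
\]
Let $Y$ be rigid and let $L$ be the sum of the images of all maps $FY\to M$. Then the first inequality is an equality. The module $L$ is a quotient of a power of $FY$, and $h(Y,\Sigma Y)=0$. So $\hom(L,F\Sigma Y)=0$, and the second inequality is an equality too.

(2) Clear denominators, apply Theorem \ref{tfei} to $M=\bigoplus_jM_j$, and let $Y$ be the cone of $T^1\to T^0$. The sum over $j$ of the inequalities in (1) is then an equality, hence so is each of them.
\end{proof}

\section{A pairing on decorated objects}\label{s3}

\subsection{Compatible extensions}
We add coefficients to make the exchange map injective, as in the compatible pairs of Berenstein and Zelevinsky \cite{BZ}.

\begin{definition}
A \emph{compatible extension with $c$ coefficients} consists of the space $V=K_\R\oplus\R^c$, a homomorphism $\eta\colon N\to\Q^c$, and a non-degenerate alternating form $\omega$ on $V$, defined over $\Q$. We require the map $\tth=(\theta,\eta)\colon N\to V$ to satisfy
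\begin{equation}\label{compat}
\omega\big((g,a),\tth d\big)=\langle g,d\rangle\qquad\text{for all }(g,a)\in V,\ d\in N.
\end{equation}
\end{definition}

\begin{lemma}\label{lext}
There is always a compatible extension with $c=n$. If $\theta$ is invertible over $\Q$, then there is one with $c=0$.
\end{lemma}

\begin{proof}
For $c=n$, identify $\R^n$ with $N_\R$, let $\eta$ be the inclusion, and put
\[
\omega\big((g,a),(g',a')\big)=\langle g,a'\rangle-\langle g',a\rangle+\langle\theta a',a\rangle.
\]
For $c=0$, put $\omega(g,g')=\langle g,\theta^{-1}g'\rangle$. Both forms are non-degenerate and satisfy \eqref{compat}. They are alternating by \eqref{skew}.
\end{proof}

We fix a compatible extension until the end of \S\ref{s5.2}.

\subsection{The pairing}
A \emph{decorated object} is a pair $(X,a)$ with $X\in\cC$ and $a\in\Q^c$. We usually denote it by $X$ alone; the symbols $F$, $h$, $e$ and $\ind$ ignore the decoration. Decorations are added in direct sums. Put
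\[
\gamma(X,a)=(\ind X,a)\in V,\qquad\Sigma(X,a)=\big(\Sigma X,\,-a+\eta[F\Sigma X]\big).
\]
Then $\Sigma$ permutes the isomorphism classes of decorated objects, and \eqref{shift-ind} gives
\begin{equation}\label{shift-gamma}
\gamma(X)+\gamma(\Sigma X)=\tth[F\Sigma X].
\end{equation}

\begin{definition}
For decorated objects $X$ and $Y$, set
\[
\Lambda(X,Y)=h(Y,\Sigma X)+\omega\big(\gamma(X),\gamma(Y)\big).
\]
\end{definition}

The pairing is additive on direct sums in each argument.

\begin{proposition}\label{ppair}
Let $X,Y,Y',Y''$ be decorated objects.
\begin{enumerate}
\item $\Lambda(X,Y)+\Lambda(Y,X)=e(X,Y)$.
\item $\Lambda(X,Y)=\Lambda(Y,\Sigma X)$.
\item Let $Y'\to E\to Y''\xrightarrow{u}\Sigma Y'$ be a triangle in $\cC$, and let $I=\Image Fu$. There is a decoration of $E$ with
\[
\gamma(E)=\gamma(Y')+\gamma(Y'')-\tth[I],
\]
and it satisfies $\Lambda(X,E)\leq\Lambda(X,Y')+\Lambda(X,Y'')$.
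\end{enumerate}
\end{proposition}

\begin{proof}
(1) This is Lemma \ref{lhom}(3), since $\omega$ is alternating.

(2) By \eqref{shift-gamma} and \eqref{compat},
\[
\Lambda(Y,\Sigma X)=h(\Sigma X,\Sigma Y)+\langle\ind Y,[F\Sigma X]\rangle-\omega\big(\gamma(Y),\gamma(X)\big).
\]
By Lemma \ref{lhom}(1), the first two terms add up to $h(Y,\Sigma X)$.

(3) The decoration exists by Theorem \ref{tpalu}. Let $J=\ker Fu$ and $M=F\Sigma X$. The exact sequences $FY'\to FE\to J\to0$ and $0\to J\to FY''\to I\to0$ give
\begin{align*}
\hom(FE,M)&\leq\hom(FY',M)+\hom(J,M),\\
\hom(J,M)&\leq\hom(FY'',M)-\hom(I,M)+\ext^1(I,M).
\end{align*}
Together with Lemma \ref{lhom}(2), this shows
\[
h(E,\Sigma X)\leq h(Y',\Sigma X)+h(Y'',\Sigma X)+\langle\ind X,[I]\rangle.
\]
On the other hand, \eqref{compat} gives
\[
\omega\big(\gamma(X),\gamma(E)\big)=\omega\big(\gamma(X),\gamma(Y')+\gamma(Y'')\big)-\langle\ind X,[I]\rangle.
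\]
Adding the last two formulae proves the inequality.
\end{proof}

\subsection{The space of decorated rigid objects}
Let $P$ be the set of pairs $(\sum_Zx_ZZ,\,a)$, where $Z$ runs through the vertices of a possibly empty simplex of $\Delta$, the $x_Z$ are non-negative real numbers, and $a\in\R^c$. For a fixed simplex these pairs form a convex polyhedral cone, which we call a \emph{cell}. We give $P$ the weak topology with respect to the cells. Each compact subset then lies in a finite union of cells.

Put $P^\times=P\setminus\{0\}$. If $\Delta_0\subseteq\Delta$ is a finite subcomplex, then the points supported on $\Delta_0$ with $\sum x_Z+\sum|a_j|=1$ form a copy of the join
\[
\Delta_0*S^{c-1}\subseteq P^\times.
\]
Here $S^{c-1}$ is the boundary of the cross-polytope, and $S^{-1}=\varnothing$.

Every rational point of $P$ has a positive multiple which is a decorated rigid object. The maps $\gamma$ and $\Sigma$ extend to $P$ linearly on each cell, and $\Sigma$ becomes a homeomorphism of $P$ fixing $0$. Likewise, $\Lambda$ and $e$ extend so that either argument may be a point of $P$. Parts (1) and (2) of Proposition \ref{ppair} remain valid. In particular,
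\begin{equation}\label{zero}
\Lambda(x,x)=\Lambda(x,\Sigma x)=0\qquad(x\in P).
\end{equation}

\begin{lemma}\label{lnonempty}
For each $x\in P^\times$ there are $y,w\in P$ with $\Lambda(x,y)<0$ and $\Lambda(w,x)<0$.
\end{lemma}

\begin{proof}
The point $x$ lies in the cell of a cluster tilting object. The map $\gamma$ is injective on this cell and its image spans $V$. Since $\omega$ is non-degenerate, the cell contains a point $z$ with $\omega(\gamma(x),\gamma(z))\neq0$. As $x$ and $z$ lie in one cell,
\[
\Lambda(x,z)=\omega\big(\gamma(x),\gamma(z)\big),\qquad\Lambda(x,\Sigma z)=\Lambda(z,x)=-\omega\big(\gamma(x),\gamma(z)\big).
\]
So we can take $y=z$ or $y=\Sigma z$. Then $w=\Sigma^{-1}y$ satisfies $\Lambda(w,x)=\Lambda(x,y)<0$.
\end{proof}

\subsection{Convex functions}
For a decorated object $W$, define $\lambda_W\colon V\to\R$ by
\[
\lambda_W(v)=f_{F\Sigma W}(g)+\omega\big(\gamma(W),v\big),\qquad v=(g,a).
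\]
It is the maximum of finitely many rational linear forms, one of which is $\omega(\gamma(W),-)$.

\begin{lemma}\label{llambda}
\hfill
\begin{enumerate}
\item For decorated objects $W,Y$ we have $\lambda_W(\gamma(Y))\leq\Lambda(W,Y)$.
\item For $y\in P$ we have $\lambda_W(\gamma(y))=\Lambda(W,y)$.
\item Let $\cW$ be a finite set of decorated objects and $\cV$ a finite set of rational points of $V$. There are an integer $\ell\geq1$ and decorated objects $Y_v$, $v\in\cV$, such that
\[
\gamma(Y_v)=\ell v\quad\text{and}\quad\Lambda(W,Y_v)=\ell\lambda_W(v)\quad\text{for all }W\in\cW.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1), and part (2) for rational $y$, follow from Lemma \ref{lgeneral}(1). Part (2) extends to each cell by continuity. For (3), apply Lemma \ref{lgeneral}(2) to each $v$ and the modules $F\Sigma W$. Then replace the resulting objects by direct powers to obtain a common $\ell$.
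\end{proof}

For a decorated object $Z$, put
\[
\varepsilon_Z=\lambda_Z+\lambda_{\Sigma^{-1}Z}.
\]
By Proposition \ref{ppair}(1) and (2),
\begin{equation}\label{e-sum}
\Lambda(Z,Y)+\Lambda(\Sigma^{-1}Z,Y)=e(Z,Y).
\end{equation}
Hence Lemma \ref{llambda}(3) shows that $\varepsilon_Z\geq0$ at rational points, and therefore on all of $V$. Lemma \ref{llambda}(2) shows that $\varepsilon_Z(\gamma(y))=e(Z,y)$ for $y\in P$.

\section{Contractible sets of rigid objects}\label{s4}

For decorated objects $W_1,\dots,W_r$ with $r\geq1$, which need not be rigid, consider the open set
\[
H(W_1,\dots,W_r)=\{y\in P\mid\Lambda(W_j,y)<0\text{ for all }j\}\subseteq P^\times.
\]
Its intersection with each cell is convex. This section proves the following.

\begin{theorem}\label{tcontr}
The set $H=H(W_1,\dots,W_r)$ is empty or weakly contractible.
\end{theorem}

\subsection{A minimization problem}\label{s4.1}
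Assume that $H\neq\varnothing$. By Lemma \ref{llambda}(2), the rational polyhedron
\[
\Pi=\{v\in V\mid\lambda_{W_j}(v)\leq-1\text{ for all }j\}
\]
is non-empty.

Let $\mathscr{B}$ consist of the decorated objects $(T_i,0)$, $(\Sigma T_i,0)$ and $(0,\pm b)$, where $b$ runs through the standard basis of $\Q^c$. Their images under $\gamma$ are a basis of $V$ and its negative. Therefore
\[
\nu(v):=\max_{W\in\mathscr{B}}\lambda_W(v)\;\geq\;\max_{W\in\mathscr{B}}\omega\big(\gamma(W),v\big),
\]
and the right hand side is a norm on $V$. Give $T$ the decoration $0$. Since $F\Sigma T=0$, the function $\lambda_T=\omega(\gamma(T),-)$ is linear, and $|\lambda_T|\leq n\nu$. Thus
\[
\mu:=\lambda_T+(n+1)\nu\geq\nu.
\]

Fix indecomposable rigid objects $Z_1,\dots,Z_m$, decorated by $0$. For $t\in\R_{\geq0}^m$, put
\[
\varphi_t=\mu+\sum_it_i\varepsilon_{Z_i}.
\]
Subdivide $\Pi$ into finitely many rational polyhedra on each of which $\mu$ and all $\varepsilon_{Z_i}$ are linear. None of them contains a line, because $\mu$ is bounded below by a norm. Let $\cV$ be the finite set of their vertices. Since $\varphi_t\geq0$, it attains its minimum on $\Pi$ at a point of $\cV$. We denote this minimum by $\rho(t)$; it depends continuously on $t$.

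Let $\cW$ consist of the $W_j$, the elements of $\mathscr{B}$, the object $T$, and all $Z_i$ and $\Sigma^{-1}Z_i$. Choose $\ell$ and $Y_v$, $v\in\cV$, as in Lemma \ref{llambda}(3). None of these choices depends on $t$.

\begin{lemma}\label{lmin}
For each $t\in\R_{\geq0}^m$, the direct sum of the objects $Y_v$ with $\varphi_t(v)=\rho(t)$ is rigid.
\end{lemma}

\begin{proof}
Let $v',v''\in\cV$ be minimizers, possibly equal, and let $u\colon Y_{v''}\to\Sigma Y_{v'}$ be a morphism. Take $E$ and $I=\Image Fu$ as in Proposition \ref{ppair}(3), and put $v=\gamma(E)/2\ell$. For $W\in\cW$, Lemma \ref{llambda} and Proposition \ref{ppair}(3) give
\[
\lambda_W(v)\leq\frac{\Lambda(W,E)}{2\ell}\leq\frac{\Lambda(W,Y_{v'})+\Lambda(W,Y_{v''})}{2\ell}=\frac{\lambda_W(v')+\lambda_W(v'')}2.
\]
So $v\in\Pi$, and the value of each of the functions $\nu$ and $\varepsilon_{Z_i}$ at $v$ is at most the average of its values at $v'$ and $v''$. For the linear function $\lambda_T$, equation \eqref{compat} gives the exact value
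\[
\lambda_T(v)=\frac{\lambda_T(v')+\lambda_T(v'')}2-\frac{\dim I}{2\ell}.
\]
Consequently
\[
\rho(t)\leq\varphi_t(v)\leq\rho(t)-\frac{\dim I}{2\ell},
\]
and $Fu=0$. Since $F$ is full, $h(Y_{v''},\Sigma Y_{v'})=0$. The same holds with $v'$ and $v''$ interchanged, so $e(Y_{v'},Y_{v''})=0$ by Lemma \ref{lhom}(3).
\end{proof}

\subsection{A continuous choice of approximate minimizers}

\begin{lemma}\label{lselect}
Let $D\subseteq\R_{\geq0}^m$ be compact. There is a continuous map $s\colon D\to H$ such that each $s(t)$ is a convex combination of points $Y_v/\ell$ with $Y_v$ rigid and $\varphi_t(v)<\rho(t)+1$.
\end{lemma}

\begin{proof}
Suppose that $\cV'\subseteq\cV$ and that $\bigoplus_{v\in\cV'}Y_v$ is not rigid. By Lemma \ref{lmin}, the continuous function
\[
t\mapsto\max_{v\in\cV'}\big(\varphi_t(v)-\rho(t)\big)
\]
is positive on $D$. There are finitely many such subsets $\cV'$, so we can choose $\xi\in(0,1]$ which is a lower bound for all these functions. Put
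\[
p_v(t)=\max\{0,\ \xi-\varphi_t(v)+\rho(t)\}.
\]
For each $t\in D$, the set of $v$ with $p_v(t)>0$ is non-empty, and the sum of the corresponding $Y_v$ is rigid by the choice of $\xi$. Hence
\[
s(t)=\frac{\sum_vp_v(t)\,Y_v/\ell}{\sum_vp_v(t)}
\]
defines a continuous map to a finite union of cells. Its image lies in $H$, because $\Lambda(W_j,Y_v)/\ell=\lambda_{W_j}(v)\leq-1$.
\end{proof}

\subsection{Proof of Theorem \ref{tcontr}}
Let $S$ be a sphere of dimension $\geq0$ and let $f\colon S\to H$ be continuous. We show that $f$ is null-homotopic in $H$. Its image lies in finitely many cells, so
\[
f(z)=\Big(\sum_{i=1}^mx_i(z)Z_i,\ a(z)\Big)
\]
for indecomposable rigid objects $Z_i$ and continuous functions $x_i\geq0$ and $a$. We apply \S\ref{s4.1} to these $Z_i$.

For $\delta>0$, let $f_\delta$ be obtained from $f$ by replacing each $x_i$ with $\max\{x_i-\delta,0\}$. Since $S$ is compact, we can choose $\delta$ so small that the linear homotopy from $f$ to $f_\delta$ stays in $H$.

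By compactness and Lemma \ref{llambda}(2), there is $\kappa>0$ such that $\kappa\gamma(f(z))\in\Pi$ for all $z$. Let $M$ be the maximum of $\mu(\kappa\gamma(f(z)))$ over $S$. Since $\cV$ is finite, we can choose $R>0$ such that
\begin{equation}\label{R}
R\delta\,\varepsilon_{Z_i}(v)>M+1\quad\text{whenever }v\in\cV\text{ and }\varepsilon_{Z_i}(v)>0.
\end{equation}
Put $t(z)=R\cdot(x_1(z),\dots,x_m(z))$. Let $D\subseteq\R^m_{\geq0}$ be a compact convex set containing $t(S)$, and let $s\colon D\to H$ be given by Lemma \ref{lselect}. The map $s\circ t$ is null-homotopic in $H$ because $D$ is convex. It remains to show that $f_\delta$ and $s\circ t$ are homotopic in $H$.

If $x_i(z)>0$, then $\varepsilon_{Z_i}(\gamma(f(z)))=e(Z_i,f(z))=0$. Therefore
\[
\rho(t(z))\leq\varphi_{t(z)}\big(\kappa\gamma(f(z))\big)=\mu\big(\kappa\gamma(f(z))\big)\leq M.
\]
Suppose that $Y_v$ occurs in $s(t(z))$ and that $Z_i$ occurs in $f_\delta(z)$. Then $x_i(z)>\delta$, so
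\[
R\delta\,\varepsilon_{Z_i}(v)\leq\varphi_{t(z)}(v)<M+1.
\]
By \eqref{R} we get $\varepsilon_{Z_i}(v)=0$. By \eqref{e-sum} and the choice of $Y_v$, this means $e(Z_i,Y_v)=0$.

Thus, for every $z$, the points $f_\delta(z)$ and $s(t(z))$ lie in a common cell. The intersection of $H$ with that cell is convex. So linear interpolation is a homotopy in $H$ from $f_\delta$ to $s\circ t$. \qed

\section{The action of the suspension functor}\label{s5}

\subsection{Two consequences of contractibility}
We use the carrier lemma \cite[Lemma 10.1]{Bj} in the following form. Let $S$ be a finite simplicial complex. Suppose that each simplex $\tau$ is assigned a non-empty weakly contractible subset $C(\tau)$ of a space, with $C(\tau)\subseteq C(\tau')$ whenever $\tau\subseteq\tau'$. Then there is a continuous map $f$ with $f(\tau)\subseteq C(\tau)$ for all $\tau$, and any two such maps are homotopic. Both assertions follow by induction over the skeleta.

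\begin{lemma}\label{lhomotopy}
Let $S$ be a finite simplicial complex and let $f_0,f_1\colon S\to P^\times$ be continuous. Suppose that for each $z\in S$ there is a decorated object $W$ with $f_0(z),f_1(z)\in H(W)$. Then $f_0$ and $f_1$ are homotopic in $P^\times$.
\end{lemma}

\begin{proof}
Finitely many open sets $O_j=f_0^{-1}H(W_j)\cap f_1^{-1}H(W_j)$ cover $S$. After subdividing, we may assume that each closed simplex lies in some $O_j$. Let $C(\tau)$ be the intersection of the $H(W_j)$ over all $j$ with $\tau\subseteq O_j$. It contains $f_0(\tau)$ and $f_1(\tau)$, it increases with $\tau$, and it is weakly contractible by Theorem \ref{tcontr}. Now apply the carrier lemma.
\end{proof}

\begin{lemma}\label{lsection}
Let $S=\Delta_0*S^{c-1}\subseteq P^\times$, where $\Delta_0\subseteq\Delta$ is a finite subcomplex. There is a continuous map $f\colon S\to P^\times$ with $\Lambda(x,f(x))<0$ for all $x\in S$.
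\end{lemma}

\begin{proof}
By Lemma \ref{lnonempty}, the open sets $\{x\in S\mid\Lambda(x,y)<0\}$, $y\in P$, cover $S$. Subdivide $S$ barycentrically until the closed star of each vertex lies in one of them. All vertices are rational points of $P$.

For a simplex $\tau$, let $C(\tau)$ be the set of $y\in P$ such that $\Lambda(x',y)<0$ for every vertex $x'$ of every simplex containing $\tau$. This set increases with $\tau$. It is non-empty, since all these $x'$ lie in the closed star of any vertex of $\tau$. Each $x'$ is a positive multiple of a decorated object, so $C(\tau)$ is weakly contractible by Theorem \ref{tcontr}.

The carrier lemma gives $f$ with $f(\tau)\subseteq C(\tau)$. For $x\in\tau$, the function $\Lambda(-,f(x))$ is linear on $\tau$ and negative at its vertices. So it is negative at $x$.
\end{proof}

\subsection{The homotopy}\label{s5.2}

\begin{lemma}\label{lperturb}
Let $x,y\in P$ and $z\in P^\times$ satisfy $\Lambda(x,y)<0$ and $\Lambda(x,z)\leq0$. Then there is a decorated object $W$ with $y,z\in H(W)$.
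\end{lemma}

\begin{proof}
By Lemma \ref{lnonempty}, there is $w\in P$ with $\Lambda(w,z)<0$. For a small rational $\delta>0$, the function
\[
\Lambda(x,-)+\delta\Lambda(w,-)
\]
is negative at both $y$ and $z$. This remains true when $x$ and $w$ are replaced by nearby rational points of their cells. Choose an integer $q\geq1$ such that $qx$ and $q\delta w$ are decorated objects, and let $W$ be their direct sum.
\end{proof}

\begin{theorem}\label{tjoin}
Let $\Delta_0\subseteq\Delta$ be a finite subcomplex, and let $-1$ denote the antipodal map of $S^{c-1}$. The map
\[
\Sigma*(-1)\colon\Delta_0*S^{c-1}\longrightarrow\Delta*S^{c-1}
\]
is homotopic to the inclusion.
\end{theorem}

\begin{proof}
Let $S=\Delta_0*S^{c-1}$, let $\iota\colon S\to P^\times$ be the inclusion, and let $f$ be as in Lemma \ref{lsection}. For $x\in S$ we have $\Lambda(x,f(x))<0$, while $\Lambda(x,x)=\Lambda(x,\Sigma x)=0$ by \eqref{zero}.

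By Lemma \ref{lperturb}, the points $x$ and $f(x)$ lie in a common set $H(W)$, and the points $\Sigma x$ and $f(x)$ lie in a common set $H(W')$. Lemma \ref{lhomotopy} now gives homotopies
\[
\iota\simeq f\simeq\Sigma\circ\iota\qquad\text{in }P^\times.
\]

Write a point of $P$ as $(u,a)$, where $u$ is a combination of indecomposable rigid objects. The maps
\[
(u,a)\mapsto\big(\Sigma u,\,-a+t\,\eta[F\Sigma u]\big),\qquad0\leq t\leq1,
\]
send $P^\times$ to itself. They connect $\Sigma$ to $(u,a)\mapsto(\Sigma u,-a)$.

All these homotopies of maps from $S$ have their images in a finite union of cells. Radial projection to $\Delta*S^{c-1}$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Take a compatible extension with $c=n$, which exists by Lemma \ref{lext}. Every homology class of $\Delta*S^{n-1}$ comes from $\Delta_0*S^{n-1}$ for some finite $\Delta_0$. So Theorem \ref{tjoin} shows that $\Sigma*(-1)$ acts as the identity on
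\[
\Ht_{i+n}(\Delta*S^{n-1};\Z)\cong\Ht_i(\Delta;\Z)\otimes\Ht_{n-1}(S^{n-1};\Z).
\]
This isomorphism is natural, and the antipodal map of $S^{n-1}$ has degree $(-1)^n$. Hence $\Sigma$ acts on $\Ht_i(\Delta;\Z)$ by $(-1)^n$. \qed

\subsection{Proof of Theorem \ref{t2}}
By Theorem \ref{tpalu} and Lemma \ref{lext}, there is a compatible extension with $c=0$. For this extension, Theorem \ref{tjoin} is the assertion. \qed

\section{Applications to reachability}\label{s6}

\subsection{Proof of Theorem \ref{t3}}
(1) Let $C\neq C'$ be components of $\Delta$. By Theorem \ref{t1} in degree $0$,
\[
[\Sigma C]-[\Sigma C']=(-1)^n\big([C]-[C']\big)
\]
in the free abelian group on the components. For $n$ even, this gives $\Sigma C=C$. For $n$ odd, it gives $\Sigma C=C'$. Since $C'\neq C$ was arbitrary, there are then exactly two components.

(2) Let $\Delta^\sigma$ be the subcomplex of simplices which do not contain $\sigma$. The map in question is
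\[
r_\sigma\colon H_i(\Delta;\Z)\to H_i(\Delta,\Delta^\sigma;\Z)\cong\Ht_{i-|\sigma|}(\lk\sigma;\Z).
\]
A class $\alpha\in H_i(\Delta;\Z)$ is represented by a cycle on a finite subcomplex. Since the orbit of $\sigma$ is infinite, some $\Sigma^j\sigma$ is not in that subcomplex, and so $r_{\Sigma^j\sigma}(\alpha)=0$. Applying $\Sigma^{-j}$ gives $r_\sigma(\Sigma^{-j}\alpha)=0$. By Theorem \ref{t1}, $\Sigma^{-j}\alpha=\pm\alpha$.

(3) Let $U$ be the given vertex. The complex $\Delta$ is the union of $\Delta^U$ and the closed star of $U$, and these meet in $\lk U$. By (2) and the Mayer--Vietoris sequence, the map $\Ht_0(\lk U;\Z)\to\Ht_0(\Delta^U;\Z)$ is injective. So different components of $\lk U$ lie in different components of $\Delta^U$.

Two cluster tilting objects related by a mutation share $n-1\geq2$ indecomposable summands, so they share one other than $U$. Hence, for each mutation class, all vertices other than $U$ which occur in its members lie in a single component of $\Delta^U$.

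Choose cluster tilting objects $R_1$ and $R_2$ which contain $U$ and whose other summands lie in different components of $\lk U$. By the previous two paragraphs, $U$ is the only vertex which occurs in both of their mutation classes.

Suppose that there were only finitely many mutation classes. Then some power $\Sigma^j$ with $j\geq1$ would fix all of them, so $\Sigma^jU$ would occur in the classes of both $R_1$ and $R_2$. This is a contradiction, because $\Sigma^jU\not\cong U$. \qed

\subsection{Reddening sequences}
In an induction on the rank by means of the reduction of \cite{IY}, one arrives at the hypothesis of the next corollary.

\begin{corollary}\label{credden}
Let $n\geq2$. Assume that any two basic cluster tilting objects with a common indecomposable summand lie in the same mutation class.
\begin{enumerate}
\item If $n$ is even, then every basic cluster tilting object has a reddening sequence.
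\item If $n$ is odd, then there are at most two mutation classes. There is only one if and only if $T$ has a reddening sequence.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $n\geq2$, mutation preserves the component of $\Delta$ which contains a cluster tilting object. Every edge of $\Delta$ lies in a facet, so the hypothesis implies that the facets in one component form a single mutation class. Now apply Theorem \ref{t3}(1).
\end{proof}

\subsection{Components in the invertible case}
When the exchange matrix is invertible, we may take $c=0$. Then $\Lambda$ is a pairing on the objects of $\cC$ themselves, and it gives a numerical test for connectedness.

\begin{proposition}\label{psep}
Assume that the exchange matrix is invertible over $\Q$, and take $c=0$. If non-zero rigid objects $U$ and $U'$ lie in different components of $\Delta$, then
\[
0<\Lambda(U,U')<\dim\Ext^1(U,U').
\]
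\end{proposition}

\begin{proof}
Suppose that $\Lambda(U,U')\leq0$. By Lemma \ref{lnonempty}, there is $y\in P$ with $\Lambda(U,y)<0$. Apply Lemma \ref{lperturb} with $x=U$, once with $z=U$ and once with $z=U'$. By Theorem \ref{tcontr}, both $U$ and $U'$ are then connected to $y$ in $P^\times$, which is a contradiction.

So $\Lambda(U,U')>0$, and by symmetry $\Lambda(U',U)>0$. The upper bound follows from Proposition \ref{ppair}(1).
\end{proof}

\end{document}
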